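# Fat points at nine general points and on a smooth cubic, and splitting types of exceptional curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of every fat point scheme supported at nine general points of the plane and, more generally, at any number of general points of a smooth cubic. For any number of generic points of the plane, we give a finite numerical formula for the splitting type of the cotangent bundle on every exceptional curve. We prove the nine-point splitting conjecture of Gimigliano, Harbourne and Idà, and show that their Betti number conjecture follows from the SHGH conjecture. All results hold in every characteristic.

## 1. Introduction

Let $k$ be algebraically closed and let $\pi:X\to\mathbf P^2$ be the blow-up of distinct points $p_1,\dots,p_r$. Points of multiplicity zero can always be added, so we assume $r\ge3$. Let $L,E_1,\dots,E_r$ be the usual basis of $\operatorname{Pic}X$, and put $D=-K_X$. The *degree* of a class $F$ is $F\cdot L$. Consider
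$$\mu_F:H^0(F)\otimes H^0(L)\to H^0(F+L),\qquad \kappa(F)=\dim\ker\mu_F .$$
For $F=tL-\sum m_iE_i$, the ideal of $\sum m_ip_i$ has
$$\dim\operatorname{cok}\mu_F=h^0(F+L)-3h^0(F)+\kappa(F)$$
minimal generators in degree $t+1$. Thus $h^0$ and $\kappa$ determine the modules in its minimal free resolution.

Put $V=\pi^*\Omega_{\mathbf P^2}(1)$. An *exceptional curve* is a smooth rational curve $E$ with $E^2=-1$. Its *splitting type* $(a_E,b_E)$ is defined by
$$V|_E\cong\mathcal O(-a_E)\oplus\mathcal O(-b_E),\qquad a_E\le b_E,\qquad a_E+b_E=E\cdot L .$$

We consider two kinds of configurations.

* **(Gen)** The points are generic: their affine coordinates are algebraically independent over the prime field.
* **(Cub)** The points lie on a smooth cubic, whose strict transform we also call $D$, and $\operatorname{Pic}X\to\operatorname{Pic}D$ is injective.

Generic points of a smooth cubic satisfy (Cub), and so do nine generic points of the plane. For a fixed $F$, the generic values of $h^0(F)$ and $\kappa(F)$ are taken on a dense open set of configurations. Our results therefore apply to general points over any $k$. Under (Cub), $h^0(F)$ is known for every $F$ [H1].

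### Previous results

For general points with arbitrary multiplicities, the resolution was found for $r\le5$ by Catalisano [C], for $r=6$ by Fitchett [F], and for $r=7$ by Harbourne [H5]. The best complete result I know is the case $r=8$, due to Fitchett, Harbourne and Holay [FHH]. For larger $r$ there are results for restricted multiplicities, such as equal multiplicities at nine points [H4] and multiplicities at most three [BI]. Partial results on a smooth cubic are in [H3] and [FHH].

Gimigliano, Harbourne and Idà [GHI1] conjectured a formula, in terms of splitting types, for the number of generators in all degrees but one. They proved that it is an upper bound if the SHGH conjecture on Hilbert functions holds.

The splitting types of exceptional curves are known for $r\le8$, by Ascenzi's bounds [As]. For $r=9$, it is shown in [GHI2] that $b_E-a_E\ge2$ when $L+E+K_X$ is divisible by $2$. Conjecture 1 there predicts that the gap is then exactly $2$, and is otherwise at most $1$.

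### New results

Define
$$\mathcal A=\Big\{tL-\sum n_iE_i:\ t\ge1,\ \ \sum n_i=3t-2,\ \ \sum n_i^2=t^2-t+1\Big\}\subset\operatorname{Pic}X.$$
Equivalently, $A\in\mathcal A$ if $A\cdot L\ge1$, $A\cdot D=2$ and $A^2=A\cdot L-1$. There are finitely many such classes of each degree.

**Theorem A.** *Assume (Gen) or (Cub), with $r$ arbitrary. Let $E$ be an exceptional curve of degree $d$.*

1. *We have*
$$a_E=\min\big(\{\lfloor d/2\rfloor\}\cup\{A\cdot E: A\in\mathcal A,\ 2A\cdot L\le d+1\}\big).$$
2. *There is $A\in\mathcal A$ with $A\cdot E=a_E$, $h^1(A)=0$ and $\kappa(A)=1$, and an exact sequence*
$$0\to\mathcal O(-A)\to V\to\mathcal O(A-L)\to0.\tag{1}$$
3. *Suppose $a_E<b_E$. Let $A_E\in\mathcal A$ have least degree subject to $A_E\cdot E=a_E$, and put $B_E=L+E-A_E$. Then $A_E\cdot L\le B_E\cdot L$, part 2 holds with $A=A_E$, and there is an exact sequence*
$$0\to\mathcal O(-A_E)\oplus\mathcal O(-B_E)\to V\to\mathcal O_E(-b_E)\to0.\tag{2}$$

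**Theorem B.** *Assume (Gen) or (Cub), with $r$ arbitrary. Let $F$ be any class and let $E$ denote an exceptional curve.*

* **(a)** *If $F\cdot L\le0$, then $\kappa(F)=0$.*
* **(b)** *If $F\cdot E<a_E$, then $\kappa(F)=\kappa(F-E)$.*
* **(c)** *If $F\cdot E<b_E$ and $a_E<b_E$, then $\kappa(F)=h^0(F-A_E)+h^0(F-B_E)$.*
* **(d)** *If $F\cdot D\ge2$ and $F\cdot E\ge b_E$ for every $E$, then $\mu_F$ is surjective and $\kappa(F)=F^2+F\cdot D-F\cdot L$.*
* **(e)** *Under (Cub), if $F\cdot D\le1$, then $\kappa(F)=\kappa(F-D)$.*

*Under (Cub), these rules give a terminating, purely numerical algorithm for $\kappa(F)$. Hence they determine all graded Betti numbers of $\sum m_ip_i$, for all $r$ and all $m_i$.*

Reductions of types (a), (b) and (e) already appear in [FHH]. The new ingredients are (c), (d) and Theorem A. For nine points all the data are explicit.

**Corollary C.** *Let $X$ be the blow-up of nine generic points, and let $E=dL-\sum m_iE_i$ be exceptional. Call $E$ special if $d$ is even and every $m_i$ is odd.*

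1. *If $E$ is special, then $b_E-a_E=2$, $A_E=(L+E-D)/2$ and $B_E=(L+E+D)/2$.*
2. *If $d$ is even and $E$ is not special, then $a_E=b_E$.*
3. *If $d$ is odd, then $b_E-a_E=1$, and $J=\{i:m_i\text{ odd}\}$ has two or six elements. Put $\alpha=E_i-E_j$ if $J=\{i,j\}$, and $\alpha=2L-\sum_{i\in J}E_i$ otherwise. With $N_0=\alpha-(\alpha\cdot E)D$, we have $\{A_E,B_E\}=\{(L+E\pm N_0)/2\}$.*

*In particular, [GHI2, Conjecture 1] is true. Moreover, $\mu_F$ is surjective whenever $2F-L$ is nef and is orthogonal to no special curve.*

Put $\tau(n)=n(n-1)/2$ for $n\ge0$, and $\tau(n)=0$ for $n<0$.

**Theorem D.** *Assume (Gen) or (Cub), with $r$ arbitrary. Suppose $F-L=H+\sum c_jC_j$, where $H$ is effective, $h^1(H)=0$, $c_j\ge0$, and the $C_j$ are disjoint exceptional curves orthogonal to $H$. If $C_j$ has degree $d_j$ and splitting type $(a_j,b_j)$, then*
$$\dim\operatorname{cok}\mu_F=\sum_j\big[\tau(c_j-a_j)+\tau(c_j-b_j)-3\tau(c_j-d_j)+\tau(c_j-2d_j)\big].$$
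*Consequently, the SHGH conjecture implies the Betti number conjecture [GHI1, Conjecture 1.2.2].*

For $r\ge10$ generic points of the plane we do not determine the whole resolution, because rule (e) is unavailable.

The method is to show that an elementary modification of $V$ along an exceptional curve with $a_E<b_E$ is a direct sum of line bundles. Studying rigid bundles through an anticanonical curve is an idea from the theory of exceptional sheaves [KO, K]. The relevance of classes like those in $\mathcal A$ was predicted in [GHI2].

## 2. Line bundles

In §§2–4, a *pair* $(Y,D)$ consists of a blow-up $Y$ of $\mathbf P^2$ at two or more distinct points and a smooth irreducible curve $D\in|-K_Y|$ such that $\operatorname{Pic}Y\to\operatorname{Pic}D$ is injective. We use the following facts; see [FHH, §§1–2] and [H2, Theorem III.1].

* **(F1)** An effective divisor $G$ with $G\cdot D\le0$ either is zero or contains $D$. Every integral curve of negative self-intersection, other than $D$, is exceptional.
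* **(F2)** A class is nef if and only if it is nonnegative on $D$ and on all exceptional curves. If $D^2>0$, the condition on $D$ may be omitted.
* **(F3)** A nef class $P$ is effective and has $h^1(P)=h^2(P)=0$. If also $P\cdot D\ge2$, then $|P|$ is base point free.

If $Y$ has Picard rank $\rho\ge4$, contracting an exceptional curve gives another pair. Indeed, $D$ maps isomorphically to its image, and injectivity persists. The new surface has $\rho\ge3$ and no smooth rational curve of self-intersection below $-1$, so it is again a blow-up of $\mathbf P^2$ at distinct points.

Call a class *regular* if it is effective and has $h^1=0$.

**Lemma 2.1.** *If $P$ is nef, $P\cdot D\ge1$, and $E$ is exceptional with $P\cdot E=0$, then $P-E$ is regular.*

*Proof.* Riemann–Roch gives $h^0(P)\ge2$. By the sequence $0\to\mathcal O(P-E)\to\mathcal O(P)\to\mathcal O_E\to0$, it suffices to find a section of $P$ that is nonzero on $E$. If $P\cdot D\ge2$, use (F3).

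If $P\cdot D=1$, then $P^2$ is odd, so $P$ is nef and big. By Ramanujam's lemmas, a member of $|P|$ is numerically connected and has $h^0(\mathcal O_P)=1$. Since $h^1(\mathcal O_Y)=0$, we get $h^1(P-D)=h^1(-P)=0$. So the nonzero section of $\mathcal O_D(P)$ lifts to $Y$. Its zero on $D$ is not $E\cap D$, because $P\ne E$ and restriction to $D$ is injective. ∎

**Lemma 2.2.** *If $G$ is regular, then $G\cdot E\ge-1$ for all exceptional $E$, and $G+N$ is regular for every nef $N$.*

*Proof.* Since $|E|=\{E\}$, we have $h^2(G-E)=h^0(E-D-G)=0$. Hence $h^1(\mathcal O_E(G))=0$, so $G\cdot E\ge-1$. If $G\ne0$, then $h^2(G-D)=h^0(-G)=0$, and in the same way $G\cdot D\ge0$.

Let $C_1,\dots,C_s$ be the exceptional curves with $G\cdot C_i=-1$. The sum of two distinct exceptional curves that meet is nef, so the $C_i$ are disjoint. Since $\mathcal O_{C_i}(-1)$ has no cohomology, $H=G-\sum C_i$ is regular. Thus $H\cdot D\ge0$, and $H\cdot C_i=0$.

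Let $E$ be any other exceptional curve. If $E$ misses all the $C_i$, then $H\cdot E=G\cdot E\ge0$. If $E$ meets $C_i$, then $H\cdot E=H\cdot(E+C_i)\ge0$. So $H$ is nef.

The class $H'=H+N+\sum_{N\cdot C_i>0}C_i$ is then nef and orthogonal to the remaining $C_i$. Adding those curves does not change its cohomology, so $G+N$ is regular. ∎

## 3. A splitting theorem

A vector bundle $W$ is *exceptional* if $h^0(\mathcal{E}nd\,W)=1$ and $h^1(\mathcal{E}nd\,W)=h^2(\mathcal{E}nd\,W)=0$. The bundle $\Omega_{\mathbf P^2}$ is exceptional, and hence so is every twist of $V$.

Let $W$ be exceptional of rank two on a pair $(Y,D)$, and put $e=c_1(W)\cdot D$. For any rank two bundle, Riemann–Roch gives
$$\chi(\mathcal{E}nd)=4+c_1^2-4c_2.\tag{3}$$
So $c_1(W)^2$ is odd, and therefore $e$ is odd. By Serre duality $H^1(\mathcal{E}nd\,W(-D))=0$, so $W|_D$ is simple. A simple bundle on an elliptic curve is semistable, because Harder–Narasimhan filtrations split there. This gives:

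**(S)** *Every line subsheaf of $W|_D$ has degree at most $(e-1)/2$. If $e<0$, then $H^0(W|_D)=0$. If $e>0$, then $H^1(W|_D)=0$.*

If $W|_E=\mathcal O(a)\oplus\mathcal O(b)$ with $a\ge b$, we call $a-b$ the *gap* of $W$ on $E$. Exceptional curves generate $\operatorname{Pic}Y$ and $e$ is odd, so $W$ has odd gap on some exceptional curve.

**Proposition 3.1.** *Let $E$ be exceptional, with $W|_E=\mathcal O(a)\oplus\mathcal O(b)$ and $g=a-b\ge1$. There are classes $S,T$ and exact sequences*
$$0\to\mathcal O(S)\oplus\mathcal O(T)\to W\to\mathcal O_E(b)\to0,\tag{4}$$
$$0\to\mathcal O(S)\to W\to\mathcal O(T+E)\to0,\tag{5}$$
*with $S\cdot E=a$, $T\cdot E=b+1$, $S\cdot D=T\cdot D=(e-1)/2$ and $h^0(W(-S))=1$.*

*The class $N=S-T$ is nonzero, with $N^2=2g-4$ and $h^1(N)=0$. If $g\ge2$, then $N$ is nef. If $g=1$, all these statements also hold with $S$ and $T$ interchanged.*

*Proof.* Let $W'=\ker(W\to\mathcal O_E(b))$. This is a vector bundle, and there is an exact sequence
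$$0\to\mathcal O_E(b+1)\xrightarrow{\ \iota\ }W'|_E\xrightarrow{\ q\ }\mathcal O_E(a)\to0 .$$

*Step 1: the endomorphisms of $W'$.* Let $\mathcal P$ be the sheaf of endomorphisms that preserve both $W$ and $W'$. Locally, $W=\langle w_1,w_2\rangle$ and $W'=\langle w_1,xw_2\rangle$, where $x$ is an equation of $E$. Thus an endomorphism of $W$ lies in $\mathcal P$ exactly when the induced map $\mathcal O_E(a)\to\mathcal O_E(b)$ vanishes. An endomorphism $\varphi$ of $W'$ lies in $\mathcal P$ exactly when $q\varphi\iota=0$. We obtain exact sequences
$$0\to\mathcal P\to\mathcal{E}nd\,W\to\mathcal O_E(-g)\to0,$$
$$0\to\mathcal P\to\mathcal{E}nd\,W'\to\mathcal O_E(g-1)\to0 .$$
The first gives $h^0(\mathcal P)=1$, $h^1(\mathcal P)=0$ and $h^2(\mathcal P)=g-1$. The second then gives
$$(h^0,h^1,h^2)(\mathcal{E}nd\,W')=(g+1,\ 0,\ g-1).\tag{6}$$
It also shows that the map
$$\operatorname{End}W'\to H^0(\mathcal O_E(g-1)),\qquad\varphi\mapsto q\varphi\iota\tag{7}$$
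is surjective. By (6), $W'$ is not of the form $\mathcal O(M)^{\oplus2}$, for which the three numbers would be $(4,0,0)$.

*Step 2: $W'$ decomposes.* The bundle $W'|_D$ is a subsheaf of $W|_D$ of degree $e-1$. By Serre duality, the kernel of $\operatorname{End}W'\to\operatorname{End}(W'|_D)$ has dimension $g-1$. So the image has dimension $2$. Choose $\varphi\in\operatorname{End}W'$ that is not scalar on $D$. Its characteristic polynomial has constant coefficients.

Suppose its eigenvalues coincide. After subtracting a scalar, $\varphi^2=0$ and $\varphi|_D\ne0$. The kernel of $\varphi$ is a saturated line subsheaf $\mathcal O(M)$, with quotient $\mathcal I_Z(M')$ for a finite scheme $Z$. The map $\varphi$ factors through a nonzero map $\mathcal I_Z(M')\to\mathcal O(M)$. This defines an effective divisor $G\sim M-M'$ that does not contain $D$.

By (S), $M\cdot D\le(e-1)/2$, so $G\cdot D\le0$. By (F1), $G=0$ and $M=M'$. Now (3) and (6) give $2g=4-4\operatorname{length}Z$, so $Z$ is empty. Since $H^1(\mathcal O_Y)=0$, we get $W'=\mathcal O(M)^{\oplus2}$, which was excluded.

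The eigenvalues are therefore distinct, and $W'=\mathcal O(S)\oplus\mathcal O(T)$ with $S\ne T$. This is (4). By (S), $S\cdot D=T\cdot D=(e-1)/2$. Order the summands so that $N=S-T$ has $h^0(-N)=0$. Then (3) and (6) give
$$N^2=2g-4,\qquad h^0(N)=g-1,\qquad h^1(N)=h^1(-N)=0 .$$
If $g=1$, either ordering is allowed.

*Step 3: the degrees on $E$.* Write $q=(u,v)$, where $u$ is the component on $\mathcal O_E(S)$. Up to a scalar, $\iota=(v,-u)^t$. Since $h^0(-N)=0$, every endomorphism of $W'$ has the form
$$\varphi=\begin{pmatrix}\lambda&n\\0&\lambda'\end{pmatrix},\qquad\text{and then}\qquad q\varphi\iota=u\,\big((\lambda-\lambda')v-nu\big).$$
The map (7) is surjective and $\mathcal O_E(g-1)$ is globally generated. Hence $u$ vanishes nowhere.

It follows that $S\cdot E=a$, that $T\cdot E=b+1$, and that $\mathcal O(S)$ is a subbundle of $W$. Taking determinants gives (5). Twisting (4) by $-S$ gives $h^0(W(-S))=1$.

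*Step 4: nefness.* Let $g\ge2$. Then $N$ is effective and nonzero, with $N\cdot D=0$. By (F1), $N-D$ is effective. Also $h^1(N-D)=h^1(-N)=0$. Lemma 2.2 gives $(N-D)\cdot E'\ge-1$, that is, $N\cdot E'\ge0$, for all exceptional $E'$. So $N$ is nef by (F2). ∎

## 4. A vanishing theorem

We use the standard fact that a bundle which is trivial on an exceptional curve is the pullback of a bundle on the contracted surface. Pullback preserves cohomology, so one bundle is exceptional if and only if the other is.

**Proposition 4.1.** *Let $W$ be an exceptional bundle of rank two on a pair $(Y,D)$. Suppose that $e=c_1(W)\cdot D>0$ and that $W|_E$ is globally generated for every exceptional curve $E$. Then $H^1(W)=0$.*

*Proof.* We use induction on the Picard rank $\rho\ge3$.

Suppose that $W(-D)$ is also globally generated on every exceptional curve. Its degree $e-2D^2$ on $D$ is then positive. This is clear if $D^2\le0$. If $D^2>0$, then $c_1(W(-D))$ is nef by (F2), so the degree is nonnegative and odd. Thus $W(-D)$ satisfies the hypotheses. By (S), the map $H^1(W(-D))\to H^1(W)$ is surjective, so we may replace $W$ by $W(-D)$.

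After finitely many such steps, some exceptional curve $E$ has $W|_E=\mathcal O(g)\oplus\mathcal O$ with $g\ge0$.

Note that whenever Proposition 3.1 is applied to $W$, the class $P=T+E$ is nef. Indeed, $\mathcal O(P)$ is a quotient of $W$, so $P$ is nonnegative on exceptional curves, and $P\cdot D=(e+1)/2\ge1$. Also $b\ge0$, so by (4) it suffices to show that $S$ and $T$ are regular.

*Case 1: $W|_E=\mathcal O(g)\oplus\mathcal O$ with $g\ge1$, for some $E$.* Apply Proposition 3.1 to $E$. Then $P\cdot E=0$, so $T=P-E$ is regular by Lemma 2.1. If $g=1$, then $S$ is regular by symmetry. If $g\ge2$, then $S=T+N$ is regular by Lemma 2.2.

*Case 2: Case 1 fails and $\rho=3$.* Let $\ell,e_1,e_2$ be the standard basis of $\operatorname{Pic}Y$. Apply Proposition 3.1 to a curve $E$ with odd gap. Then $b\ge1$, since Case 1 fails. The divisor $D$ is ample and $N\cdot D=0$, so $N$ is not effective. Hence $g=1$.

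The equations $N^2=-2$ and $N\cdot D=0$ give $N=\pm(e_1-e_2)$. Then $N\cdot E=0$ forces $E=\ell-e_1-e_2$. Since $P\cdot E=b\ge1$, the class $P-\ell$ is nonnegative on the three exceptional curves, and so is nef. The class $e_1+e_2$ is regular, so $T=(e_1+e_2)+(P-\ell)$ is regular by Lemma 2.2. By symmetry, so is $S$.

*Case 3: Case 1 fails and $\rho\ge4$.* Now $W$ is trivial on some exceptional curve. Contract it, and write $W$ as the pullback of $W_0$. By (F1), no exceptional curve of the new surface passes through the image point. So $W_0$ satisfies the hypotheses, and $H^1(W)=H^1(W_0)=0$ by induction. ∎

## 5. Proof of Theorem A

The Euler sequence $0\to V(F)\to\mathcal O(F)^{3}\to\mathcal O(F+L)\to0$ gives
$$\kappa(F)=h^0(V(F)),\qquad\chi(V(F))=F^2+F\cdot D-F\cdot L,\tag{8}$$
and an exact sequence
$$0\to\operatorname{cok}\mu_F\to H^1(V(F))\to H^1(F)^3\to H^1(F+L)\to H^2(V(F)).\tag{9}$$
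If $F\cdot L\le0$, then $h^0(F)\le1$, so $\kappa(F)=0$. Since $V^*=V(L)$, Serre duality gives
$$h^2(V(F))=\kappa(L-D-F)=0\qquad\text{whenever }F\cdot L\ge-2.\tag{10}$$

Let $A\in\mathcal A$. Then $\chi(V(A))=1$, so $\kappa(A)\ge1$. If $A\cdot L\le d$, then $\kappa(A-E)=0$, so $V(A)|_E$ has a nonzero section and $A\cdot E\ge a_E$. This proves the inequality $\le$ in part 1.

Equality in part 1 is clear if $a_E=b_E$. Otherwise it follows from part 3, because $A_E\cdot L+B_E\cdot L=d+1$. It remains to prove parts 2 and 3.

### The case (Cub)

Suppose $a_E<b_E$. Apply Proposition 3.1 to $V$, for which $e=-3$, and put $A=-S$ and $B=-T$. We obtain sequences (1) and (2) for the classes $A,B$, with
$$A+B=L+E,\qquad A\cdot D=B\cdot D=2,\qquad A\cdot E=a_E,\qquad \kappa(A)=1 .$$
We may assume $A\cdot L\le B\cdot L$: if $g\ge2$, then $N=B-A$ is nef, and if $g=1$ we may interchange $A$ and $B$.

Suppose instead $a_E=b_E$. Choose $F$ with $F\cdot E=a_E$. Then $V(F)=\sigma^*W_0$, where $\sigma$ contracts $E$. Apply Proposition 3.1 to $W_0$ and a curve of odd gap, and put $A=F-\sigma^*S$. Again we obtain (1), with $A\cdot D=2$, $A\cdot E=a_E$ and $\kappa(A)=1$.

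In both cases $A\cdot L\ge1$, since $\kappa(A)>0$. Also (1) and $c_2(V)=1$ give $A^2=A\cdot L-1$. So $A\in\mathcal A$. The subbundle $V(A)\subset\mathcal O(A)^3$ has a nowhere vanishing section, so $|A|$ is base point free. By (F3), $h^1(A)=0$. This proves part 2.

For part 3, we identify $A$ with the class $A_E$ of the statement. Since $A_E\cdot E<b_E$, sequence (2) for $A,B$ gives
$$1\le\kappa(A_E)=h^0(A_E-A)+h^0(A_E-B).$$
So $A_E-A$ or $A_E-B$ is effective. That class has degree at most $0$ by minimality of $A_E$, so it is a nonnegative combination of the $E_i$. It is orthogonal to $D$, so it is zero. Thus $A_E=A$ or $A_E=B$. In the latter case $a_E=B\cdot E=b_E-1$, so $g=1$ and $A,B$ may be interchanged. This proves part 3.

### The case (Gen)

The assertions are unaffected by extending the algebraically closed ground field. So we may assume that the irreducible variety $U$ of $r$-tuples of distinct points has a $k$-point $u_0$ satisfying (Cub). Let $X_0$ be its blow-up. We may take $X$ to be the geometric generic fibre of the universal blow-up over $U$.

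The exceptional curves on $X$ and on $X_0$ have the same classes, namely the Weyl group orbit of $E_r$; see [N] and [H1].

Take the class $A$ constructed on $X_0$, and also $B$ if the gap on $X_0$ is positive. On $X_0$ we have $h^1(V(A))=0$, by (8), (10) and $\kappa(A)=1$. We also have $h^1(V(B))=0$, by the sequence
$$0\to\mathcal O(N)\oplus\mathcal O\to V(B)\to\mathcal O_E(-1)\to0 .$$
By cohomology and base change, the sections $s_A$ of $V(A)$ and $s_B$ of $V(B)$ defining (1) and (2) extend over a neighbourhood of $u_0$. By properness and semicontinuity, on $X$ the section $s_A$ vanishes nowhere, $s_A\wedge s_B\ne0$, $\kappa(A)=1$ and $h^1(A)=0$.

Hence (1) holds on $X$. Its restriction to $E$ splits, because $A\cdot E\le d/2$. So $E$ has the same splitting type on $X$ as on $X_0$.

Finally, $s_B$ induces a nonzero map $\mathcal O(-B)\to\mathcal O(A-L)$. This is a section of $\mathcal O(E)$, so its cokernel is $\mathcal O_E(A-L)=\mathcal O_E(-b_E)$. This gives (2). ∎

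**Remark.** Conjecture 2 of [GHI2] says that $a_E=\min A\cdot E$, taken over all $A$ with $A\cdot D=2$, $h^1(A)=0$ and $\kappa(A)=1$. Part 2 proves this, provided one only allows those $A$ for which the section of $V(A)$ is not identically zero on $E$. Some proviso is needed. By maximal rank for $17$ simple points [GGR], the class $5L-E_1-\dots-E_{17}+E_{18}+\dots+E_{21}$ satisfies the three conditions, yet it is negative on $E_{18}$.

## 6. Proofs of Theorem B and Corollary C

### The five rules

Rule (a) was noted in §5. Rule (b) holds because $H^0(V(F)|_E)=0$. Rule (c) follows by twisting (2) by $F$. Rule (e) follows from (S), since $V(F)|_D$ has degree $2F\cdot D-3$.

For (d) under (Cub), Proposition 4.1 gives $h^1(V(F))=0$. The class $2F-L$ is nef by (F2), so $F\cdot L\ge1$ and $h^2(V(F))=0$. Now apply (8) and (9). By Theorem A, the hypothesis of (d) is the same numerical condition under (Gen) as under (Cub). The case (Gen) therefore follows by semicontinuity.

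### The algorithm

Assume (Cub). If $F\cdot E<b_E$, then (b) or (c) applies. So some rule applies to every $F$.

Rules (a), (c) and (d) give the answer directly. Rules (b) and (e) lower $F\cdot L$, except when (b) is used with some $E_i$. That step raises the negative number $F\cdot E_i$ by one, so it occurs only finitely many times in a row. Hence the process terminates.

There may be infinitely many exceptional curves. Given $F$ with $F\cdot D\ge2$, we therefore need a finite procedure that finds an $E$ with $F\cdot E<b_E$, or shows that none exists. Call such a curve *bad*.

For any class $G$, Cremona reduction either produces an exceptional curve on which $G$ is negative, or shows that there is none; see [H1] and [H5, §I.4]. Apply it to the finitely many classes
$$2F-L\qquad\text{and}\qquad F+A-L\quad(A\in\mathcal A,\ A\cdot L\le F\cdot L).$$
Test each curve produced, using Theorem A(1). We claim that if a bad curve $E$ exists, then one of the tested curves is bad.

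If $M=2F-L$ is not nef, the curve produced for $M$ is bad. So suppose $M$ is nef. Then
$$\kappa(F)\ge\chi(V(F))=(M^2+2M\cdot D+5)/4>0 .$$
Also $E\cdot L/2\le F\cdot E<b_E$, so $a_E<b_E$. By (c), $F-A_E$ or $F-B_E$ is effective. Hence $A_E\cdot L\le F\cdot L$, and $G=F+A_E-L$ is on our list.

Since $G\cdot E=F\cdot E-b_E<0$, the reduction produces a curve $E'$ with $G\cdot E'<0$. By (1), $\mathcal O(G)$ is a quotient of $V(F)$. So $V(F)|_{E'}$ is not globally generated, which means that $E'$ is bad. This proves the claim, and Theorem B. ∎

### Proof of Corollary C

Here (Cub) holds and $D^2=0$. Put $g=b_E-a_E$, and put $N=B_E-A_E$ when $g\ge1$.

If $g\ge2$, then $N$ is nef and $N\cdot D=0$. By the Hodge index theorem, $N$ is a multiple of $D$. Then $2g-4=N^2=0$, and $N\cdot E=g-1=1$ gives $N=D$. So $L+E-D=2A_E$, and $E$ is special.

Conversely, let $E$ be special. Then $3d-1=\sum m_i\ge9$, so $d\ge4$. The class $A=(L+E-D)/2$ has $A\cdot D=2$, $(2A-L)^2=-3$ and $A\cdot L=A\cdot E=(d-2)/2$. Thus $A\in\mathcal A$, and Theorem A(1) gives $g\ge2$. Since $g\equiv d\pmod 2$, this determines $g$ in all cases.

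Let $d$ be odd. Then $|J|\equiv\sum m_i^2=d^2+1\equiv2\pmod4$, so $|J|$ is $2$ or $6$. In both cases $\alpha\cdot E$ is even. Both $N$ and $N_0$ have square $-2$, are congruent to $L+E$ modulo $2$, and lie in the lattice $\langle D,E\rangle^\perp$. This lattice is even and negative definite. It contains the two classes $(N\pm N_0)/2$, whose squares add up to $-2$. So one of them is zero, and $N=\pm N_0$.

Finally, $F\cdot E\ge b_E$ is equivalent to $(2F-L)\cdot E\ge g$. The two sides of this inequality have the same parity, and $(2F-L)\cdot D\geq0$ implies $F\cdot D\ge2$. The last assertion now follows from Theorem B(d). ∎

**Example.** Write $(d;m_1,\dots,m_9)$ for $dL-\sum m_iE_i$, with exponents denoting repetition. The curve $E=(8;3^7,1^2)$ is special, with $b_E=5$, $A_E=(3;1^7,0^2)$ and $B_E=(6;2^7,1^2)$.

Let $Z=5(p_1+\dots+p_7)+2(p_8+p_9)$ and $F=(14;5^7,2^2)$. Then $F\cdot E=3$, so rule (c) gives
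$$\kappa(F)=h^0(D+E)+h^0(E)=3.$$
The class $F=A_E+(D+E)$ is nef, with $h^0(F)=9$ and $h^0(F+L)=25$, while $h^0(F-L)=0$ by (F1). So $\mu_F$ has a one-dimensional cokernel. Since $h^1(F)=0$, there are no generators above degree $15$. Over $R=k[x,y,z]$, the minimal resolution is
$$0\to R(-15)^3\oplus R(-16)^6\to R(-14)^9\oplus R(-15)\to I(Z)\to0 .$$

## 7. Proof of Theorem D

Restriction to a general line shows that $H+L$ and $H+2L$ have no higher cohomology. The dual Euler sequence gives
$$0\to\mathcal O(H-L)\to\mathcal O(H)^3\to V(H+L)\to0 .$$
Since $h^2(H-L)=0$, the bundle $V(H+L)$ also has no higher cohomology. Thus, for $\mathcal G=\mathcal O(F)$, $\mathcal O(F+L)$ or $V(F)$, we have $H^2(\mathcal G)=0$ and
$$H^1(\mathcal G)=\bigoplus_jH^1(\mathcal G|_{c_jC_j}).$$

Fix $j$ and drop the index. Let $\mathcal M$ be a line bundle of degree $m\ge-c$ on $C$. Then $\mathcal M|_{cC}$ is filtered by the sheaves $\mathcal O_C(m+i)$, for $0\le i<c$. The terms of degree at least $-1$ form a subsheaf with no $H^1$, and the quotient has no $H^0$. Hence
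$$h^1(\mathcal M|_{cC})=\sum_{i=0}^{c-1}\max(0,-m-i-1)=\tau(-m).\tag{11}$$

Choose $A$ for the curve $C$ as in Theorem A(2). The restriction of (1) to $cC$ has extension class in $H^1(\mathcal O_{cC}(L-2A))$. This group vanishes by (11), because $(L-2A)\cdot C=b-a\ge0$. Therefore
$$V(F)|_{cC}\cong\mathcal O_{cC}(F-A)\oplus\mathcal O_{cC}(F+A-L).$$

The classes $F-A$, $F+A-L$, $F$ and $F+L$ have degrees $b-c$, $a-c$, $d-c$ and $2d-c$ on $C$. Substituting (11) into (9) gives the formula of the theorem.

Now assume the SHGH conjecture. Then every effective class $F-L$ has a decomposition as in the theorem. The multiplicities of $C$ in the fixed parts of $|F|$ and $|F+L|$ are $c'=\max(0,c-d)$ and $c''=\max(0,c-2d)$; see [GHI1, §§2.2 and 3]. The contribution of $C$ predicted by [GHI1, Conjecture 1.2.2] is
$$d(c'-c'')-\tau(c'-c'')+\tau(c-c'-a)+\tau(c-c'-b).$$
For $c\le d$ this is visibly our summand. For $c>d$ the two agree by $a+b=d$ and the identity $\tau(x+y)=\tau(x)+\tau(y)+xy$ for $x,y\ge0$. ∎
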